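\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title{Particle motion on Burgers shocks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\noindent
As the viscosity vanishes, the particles carried by a potential
solution of the forced Burgers equation tend to limit trajectories.
On a shock, the velocity of such a trajectory is the center of the
minimal ball containing the adjacent velocities. We give a short proof
of this theorem of Bogaevsky. Its main step is to estimate the distance
between the particle and a point in uniform motion. The proof needs
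neither semiconcavity in time nor a variational representation of the
solution. The same estimate yields his existence, uniqueness, and
continuity theorem for discontinuous gradient equations.
\end{abstract}

\section{Introduction}

This paper is about the motion of matter governed by the forced Burgers
equation with vanishing viscosity. In the limit the velocity develops
discontinuities, called shocks. Particles fall on the shocks and go on
moving along them; in the adhesion model of cosmology this is how
matter forms clusters (see the survey \cite{BK}).

The law of this motion was found by Bogaevsky \cite{B04}, see also
\cite{B06}. It consists of two statements.

1) The trajectory of every particle has a limit as the viscosity
vanishes. The limit trajectories depend continuously on their initial
points. They can merge but cannot branch.

2) At every time, the one-way velocity of a limit trajectory is the
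center of the minimal ball containing the limit velocities of the
medium at its position. This discontinuous differential equation
determines the trajectory.

The first statement follows from Gronwall's inequality, and we keep
Bogaevsky's argument for it. The difficulty lies in the second one,
which is asserted at all times and for arbitrary shocks. In \cite{B04}
it is obtained by extending the flow by continuity to a space of
non-smooth potentials, rescaling, and solving the limit problem for a
homogeneous potential. Later proofs also cover non-quadratic
Hamiltonians. Cannarsa and Yu \cite{CY} use mollification and an energy
method. Khanin and Sobolevski \cite{KS} exclude the wrong velocities by
examining faces of the superdifferential; see also \cite{St}. Cannarsa,
Cheng, Hong, and Wang \cite{CCHW} use an energy dissipation inequality
and its stability. For the Burgers equation these arguments take place
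in the space-time. They need the potential to be semiconcave jointly in
space and time, and they need a description of its space-time
superdifferential to arrive at the ball.

We do without both. We compare the particle with a point that leaves
the same place with the predicted velocity $u$. Let $\mu$ be the upper
limit, over short time intervals, of the squared difference between
the mean velocity of the particle and $u$. Taylor's inequality and the
mere minimality of the ball give $\mu\le\mu/2$, so $\mu=0$
(Lemma~\ref{line}). The ball itself appears on completing the square in
the viscous equation (Lemma~\ref{ball}). The only estimate for the
equation that we need comes from the maximum principle.

The inequality integrated in Lemma~\ref{line} is the evolution
variational inequality of B\'enilan and of \cite{AGS}, taken with a
moving test point. For potentials independent of time, the existence of
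the one-way derivative belongs to the classical theory of gradient
flows \cite{Br,MS}, as is noted in \cite{CCHW}. There the velocity is
the supergradient of least length, which in general is not the center
of the ball. We use no results of that theory. What is new here is the
way the velocity is identified; the theorems are those of \cite{B04}.

\section{Existence of limit trajectories}

Let the force potential $U(x,t)$ and the initial potential
$\varphi_0(x)$ be smooth and periodic in $x\in\R^d$. For a viscosity
$\nu>0$, the velocity of the medium is $\nabla\psi^\nu$, where
\begin{equation}\label{burgers}
\psi^\nu_t+\tfrac12|\nabla\psi^\nu|^2+U=\nu\Delta\psi^\nu,
\qquad \psi^\nu(x,0)=\varphi_0(x).
\end{equation}
As in \cite{B04}, we start from two classical facts (see \cite{L}):
this problem has a smooth space-periodic solution for $t\ge0$, and the
\emph{limit potential}
\begin{equation}\label{limit}
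\varphi(x,t)=\lim_{\nu\to0}\psi^\nu(x,t)
\end{equation}
exists at every point. The particle starting at $a\in\R^d$ has the
trajectory $\gamma^\nu$ defined by
$$
\dot\gamma^\nu(t)=\nabla\psi^\nu(\gamma^\nu(t),t),
\qquad\gamma^\nu(0)=a.
$$

\begin{theorem}\label{T1}
{\bf Existence:} The limit trajectory
$\gamma(t)=\lim_{\nu\to0}\gamma^\nu(t)$ exists for all $t\ge0$. For
each $T>0$ the convergence is uniform in $t\in[0,T]$ and $a\in\R^d$.

\smallskip
{\bf Uniqueness:} Two limit trajectories that meet at a time $t_*$
coincide for all $t\ge t_*$.

\smallskip
{\bf Continuity:} The point $\gamma(t)$ is jointly continuous in $t$
and $a$.
\end{theorem}

\begin{corollary}
Every point $(x_*,t_*)$ with $t_*\ge0$ lies on a limit trajectory.
\end{corollary}

\begin{proof}
Solving the smooth equation backwards, we find initial points $a_\nu$
for which $\gamma^\nu(t_*)=x_*$. The displacement $\gamma^\nu(t_*)-a$
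is periodic in $a$ and converges uniformly, so the points $a_\nu$ stay
bounded as $\nu\to0$. By Theorem~\ref{T1}, the limit trajectory
starting at any of their limit points is the required one.
\end{proof}

\section{Differential equation for limit trajectories}

For a point $(x,t)$ with $t\ge0$, let $k_{x,t}$ be the set of
\emph{limit velocities}, that is, of all limits
$$
\lim_{n\to\infty}\nabla\psi^{\nu_n}(x_n,t_n),\qquad
\nu_n\to0,\quad (x_n,t_n)\to(x,t).
$$
This set is closed, and by Lemma~\ref{bounds} below it is non-empty and
bounded. Let $u(x,t)$ be the center of the minimal ball containing it.
In other words, $u(x,t)$ is the minimum point of the strictly convex
function $q\mapsto\max_{p\in k_{x,t}}|p-q|^2$. We denote one-way
derivatives by
$$
\gamma^+(t)=\lim_{\lambda\to+0}
\frac{\gamma(t+\lambda)-\gamma(t)}{\lambda},\qquad
\varphi'_{x,t}(q,\tau)=\lim_{\lambda\to+0}
\frac{\varphi(x+\lambda q,t+\lambda\tau)-\varphi(x,t)}{\lambda}.
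$$

\begin{theorem}\label{T2}
{\bf Derivative:} At every point the limit potential has a derivative
along every space direction $q$, and
\begin{equation}\label{space}
\varphi'_{x,t}(q,0)=\min_{p\in k_{x,t}}p\cdot q.
\end{equation}

{\bf Equation:} Every limit trajectory satisfies, for all $t\ge0$,
\begin{equation}\label{ode}
\gamma^+(t)=u(\gamma(t),t).
\end{equation}

{\bf Uniqueness:} Every continuous solution of \eqref{ode} on an
interval $[t_*,t^*)$, $t_*\ge0$, is a part of a limit trajectory. Hence
the Cauchy problem has exactly one continuous solution forward in time.
\end{theorem}

\begin{remark}
Formula \eqref{space} determines the convex hull of $k_{x,t}$, and the
minimal ball depends only on this hull. So any other compact set
satisfying \eqref{space} gives the same field $u$.
\end{remark}

Theorem~\ref{T2} is proved in Section~\ref{S2} in two steps. First we
show that the velocity of a limit trajectory obeys Bogaevsky's minimum
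principle
\begin{equation}\label{principle}
G(q)=\tfrac12|q|^2-\varphi'_{x,t}(q,1)\to\min_q.
\end{equation}
Then we compute $G$:
\begin{equation}\label{G}
G(q)=\max_{p\in k_{x,t}}\tfrac12|p-q|^2+U(x,t).
\end{equation}
The last formula is well known and is usually derived from a
representation of $\varphi$ as a minimum of smooth functions
\cite{B04,KS}. We derive it directly from \eqref{burgers}.

\section{Proof of Theorem~\ref{T1}}\label{S1}

We fix an arbitrary $T>0$, work in the strip $\R^d\times[0,T]$, and
assume that $\nu\le1$. We often write $\psi$ for $\psi^\nu$. Subscripts
of $\psi$ and $U$ denote derivatives. The two lemmas of this section
are standard; compare \cite{B04,Br,CS}.

\begin{lemma}\label{bounds}
There is a constant $C\ge1$, independent of $\nu$, such that
\begin{equation}\label{B}
|\psi^\nu_t|\le C,\qquad|\nabla\psi^\nu|\le C,\qquad
\psi^\nu_{qq}\le C|q|^2\quad\text{for all }q\in\R^d.
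\end{equation}
The convergence \eqref{limit} is uniform in the strip.
\end{lemma}

\begin{proof}
Put $L=\partial_t+\nabla\psi\cdot\nabla-\nu\Delta$. By the maximum
principle, a smooth periodic function $f$ with $Lf\le M$ satisfies
$f\le\max f(\cdot,0)+Mt$. Differentiating \eqref{burgers}, we get
$$
L\psi_t=-U_t,\qquad L\psi_q=-U_q,\qquad
L\psi_{qq}=-U_{qq}-|\nabla\psi_q|^2\le-U_{qq}.
$$
For $|q|=1$ the initial values of $\psi_q$, $\psi_{qq}$, and
$\psi_t=\nu\Delta\psi-\frac12|\nabla\psi|^2-U$ are bounded
independently of $\nu$. Taking $f=\pm\psi_t,\ \psi_q,\ \psi_{qq}$ gives
\eqref{B}. Thus the periodic functions $\psi^\nu$ are equicontinuous,
and their pointwise convergence is uniform.
\end{proof}

Let us call $p$ a \emph{supergradient} of a potential $\chi$ at a point
$(z,t)$ if
\begin{equation}\label{super}
\chi(x,t)\le\chi(z,t)+p\cdot(x-z)+\tfrac C2|x-z|^2
\qquad\text{for all }x\in\R^d.
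\end{equation}
Only the space variable varies here. A continuous curve $z$
\emph{follows} $\chi$ if, at each time $t$ before the end of its
interval, $z^+(t)$ exists and is a supergradient of $\chi$ at
$(z(t),t)$. By \eqref{B} and Taylor's formula, $\nabla\psi^\nu$ is a
supergradient of $\psi^\nu$. So $\gamma^\nu$ follows $\psi^\nu$.

\begin{lemma}\label{two}
Let $z_1,z_2$ follow $\chi_1,\chi_2$ on $[t_0,t_1]$, and let
$|\chi_1-\chi_2|\le\eps$ along both curves. Then $R=|z_1-z_2|^2$
satisfies
$$
R(t_1)\le e^{2C(t_1-t_0)}\,\bigl(R(t_0)+2\eps\bigr).
$$
\end{lemma}

\begin{proof}
Write \eqref{super} for each curve, taking for $x$ the position of the
other one. The sum of the two inequalities gives
$(z_1^+-z_2^+)\cdot(z_1-z_2)\le2\eps+CR$, so $R^+\le2C(R+2\eps)$. Hence
the continuous function $e^{-2Ct}(R+2\eps)$ has a non-positive one-way
derivative and does not increase.
\end{proof}

Now we prove Theorem~\ref{T1}. For two viscosities and a common initial
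point, Lemma~\ref{two} gives
$$
|\gamma^\nu(t)-\gamma^{\nu'}(t)|^2\le
2e^{2CT}\sup|\psi^\nu-\psi^{\nu'}|.
$$
So the trajectories converge uniformly. Their speeds are at most $C$,
so $\gamma$ is $C$-Lipschitz. For a common viscosity and two initial
points we can take $\eps=0$, and in the limit
$$
|\gamma_1(t)-\gamma_2(t)|\le
e^{C(t-t_*)}|\gamma_1(t_*)-\gamma_2(t_*)|,\qquad t_*\le t\le T.
$$
This proves uniqueness and, with $t_*=0$, continuity.

\section{Proof of Theorem~\ref{T2}}\label{S2}

Each of the next two lemmas concerns one point of the space-time, whose
time is less than $T$. In the proofs we move the origin to this point
and subtract a constant from all the potentials so that
$\varphi(0,0)=0$. For small $t>0$ we put
$$
G_t(q)=\tfrac12|q|^2-\frac{\varphi(tq,t)}{t}.
$$
The function $G$ in \eqref{principle}, if it exists, is the limit of
$G_t$ as $t\to+0$.

The first lemma is the key step. It uses only the bounds \eqref{B} and
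the uniform convergence $\psi^\nu\to\varphi$, and not the Burgers
equation.

\begin{lemma}\label{line}
Suppose that at a point of a limit trajectory $\gamma$ the function $G$
is defined for all $q$ and attains its minimum at $u$. Then
$\gamma^+=u$ at this point.
\end{lemma}

\begin{proof}
Let $v(t)=\gamma(t)/t$ be the mean velocity. Then $|v|\le C$, and we
must show that the finite number
$$
\mu=\limsup_{t\to+0}|v(t)-u|^2
$$
is zero. The functions $G_t$ have a common Lipschitz constant on the
ball $|q|\le C$, so they converge to $G$ uniformly there. Since $u$
minimizes $G$,
\begin{equation}\label{almost}
G_t(u)-G_t(v(t))\le o(1)\qquad\text{as }t\to+0.
\end{equation}

Compare $\gamma^\nu$ with the uniformly moving point $tu$. Inequality
\eqref{super} with $x=tu$ gives
$$
\frac{d}{dt}\,\frac{|\gamma^\nu-tu|^2}{2}\le
\psi^\nu(\gamma^\nu,t)-\psi^\nu(tu,t)-u\cdot(\gamma^\nu-tu)
+\frac C2|\gamma^\nu-tu|^2.
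$$
Integrate from $0$ to $t$ and let $\nu\to0$, so that $\gamma^\nu(0)\to0$
and $\gamma^\nu(s)\to sv(s)$ uniformly. Substituting
$\varphi(sq,s)=s\bigl(\frac12|q|^2-G_s(q)\bigr)$ and
$\frac12|v|^2-\frac12|u|^2-u\cdot(v-u)=\frac12|v-u|^2$, we obtain
$$
\frac{t^2}{2}\,|v(t)-u|^2\le\int_0^t
\Bigl[G_s(u)-G_s(v(s))+\frac{1+Cs}{2}\,|v(s)-u|^2\Bigr]\,s\,ds.
$$
By \eqref{almost} the bracket is at most $\mu/2+o(1)$ as $s\to+0$.
Dividing by $t^2/2$, we get $\mu\le\mu/2$. Hence $\mu=0$.
\end{proof}

We shall need two properties of the limit velocities.
\begin{enumerate}
\item[(a)] Any neighborhood of $k_{x,t}$ contains
$\nabla\psi^\nu(x',t')$ for all $(x',t',\nu)$ close enough to
$(x,t,0)$. This follows from the definition of $k_{x,t}$, because the
gradients are bounded.
\item[(b)] Any $p\in k_{x,t}$ is a supergradient of $\varphi$ at
$(x,t)$. Indeed, we can pass to the limit in \eqref{super} for
$\psi^{\nu_n}$ at $(x_n,t_n)$.
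\end{enumerate}

\begin{lemma}\label{ball}
The derivatives $\varphi'_{x,t}(q,0)$ and $\varphi'_{x,t}(q,1)$ exist
and are given by \eqref{space} and \eqref{G}.
\end{lemma}

\begin{proof}
Fix $q$ and write $k=k_{0,0}$, $U_0=U(0,0)$. By (b),
$\varphi(\lambda q,0)\le\lambda\min_k p\cdot q+O(\lambda^2)$ as
$\lambda\to+0$. By (a), for any $\eps>0$ we have
$q\cdot\nabla\psi^\nu\ge\min_k p\cdot q-\eps$ near the origin for all
small $\nu$. Integrating along $q$ and letting $\nu\to0$, we get
$\varphi(\lambda q,0)\ge\lambda(\min_k p\cdot q-\eps)$ for small
$\lambda>0$. This proves \eqref{space}.

Let $g$ be the right side of \eqref{G}. Completing the square in
\eqref{burgers} gives, for any constant vector $w$,
\begin{equation}\label{square}
\psi_t+w\cdot\nabla\psi=
\tfrac12|w|^2-\tfrac12|\nabla\psi-w|^2-U+\nu\Delta\psi.
\end{equation}

\emph{Lower bound for $G_t$.} Take $w=p$, where $p$ is a point of $k$
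farthest from $q$. By \eqref{B} the right side of \eqref{square} is at
most $\frac12|p|^2-U+\nu dC$. Integrate along the segment from
$(tq-tp,0)$ to $(tq,t)$, let $\nu\to0$, and use (b):
\begin{align*}
\varphi(tq,t)&\le\varphi(tq-tp,0)+t\bigl(\tfrac12|p|^2-U_0\bigr)+O(t^2)\\
&\le t\bigl(p\cdot q-\tfrac12|p|^2-U_0\bigr)+O(t^2)
=t\bigl(\tfrac12|q|^2-g\bigr)+O(t^2).
\end{align*}
Thus $G_t(q)\ge g-O(t)$.

\emph{Upper bound for $G_t$.} Take $w=q$ and any $\eps>0$. By (a) there
is $\delta>0$ such that $\frac12|\nabla\psi^\nu-q|^2+U\le g+\eps$
whenever $|x|<2\delta$, $0\le t<\delta$, and $\nu<\delta$. To remove
the viscous term, we average \eqref{square} against a smooth
probability density $\eta$ supported in the ball $|x|<\delta$. As long
as $t<\delta$ and $t|q|<\delta$, integration by parts gives
$$
\frac{d}{dt}\int\psi^\nu(x+tq,t)\,\eta(x)\,dx\ge
\tfrac12|q|^2-g-\eps+\nu\int\psi^\nu(x+tq,t)\,\Delta\eta(x)\,dx.
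$$
The last term tends to zero uniformly as $\nu\to0$. Integrate in time,
let $\nu\to0$, and then shrink the support of $\eta$ to the origin. We
get $\varphi(tq,t)\ge t(\frac12|q|^2-g-\eps)$, that is,
$G_t(q)\le g+\eps$ for all small $t$.

The two bounds show that $G_t(q)\to g$.
\end{proof}

Now we prove Theorem~\ref{T2}. By Lemma~\ref{ball}, formula
\eqref{space} holds and $G$ attains its minimum at $u(x,t)$. So
Lemma~\ref{line} gives \eqref{ode}.

It remains to prove uniqueness. The center $u(x,t)$ lies in the convex
hull of $k_{x,t}$, since otherwise its projection onto the hull would
be closer to every point of $k_{x,t}$. Inequality \eqref{super} is
preserved by convex combinations of the vectors $p$, so by (b) the
center is a supergradient of $\varphi$. Therefore every continuous
solution of \eqref{ode} follows $\varphi$. By Lemma~\ref{two} with
$\eps=0$, it coincides with the limit trajectory through its initial
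point, which exists by the Corollary.

\section{Gradient differential equations}

In \cite{B04}, Theorem~\ref{T2} is deduced from a general theorem on
discontinuous gradient equations. We have not needed that theorem, but
it also follows from Lemmas~\ref{two} and~\ref{line}.

Fix a positive semi-definite quadratic form $e$ on $\R^m$. We consider
Lipschitz potentials $\Phi:\R^m\to\R$ such that $e-\Phi$ is convex. By
\cite[Theorem 23.4]{R}, applied to $e-\Phi$, the momenta $P$ satisfying
\begin{equation}\label{D}
\Phi(X+Q)\le\Phi(X)+P\cdot Q+e(Q)\qquad\text{for all }Q\in\R^m
\end{equation}
form a non-empty compact convex set $\D_X$, and the one-way derivative
of $\Phi$ at $X$ along $Q$ exists and equals
$\Phi'_X(Q)=\min_{P\in\D_X}P\cdot Q$.

Let the Hamiltonian $h$ be a linear form plus a positive semi-definite
quadratic form of rank $d$. We can write
$$
h(P)=P\cdot V+\tfrac12|A^*P|^2,
$$
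where $V\in\R^m$ and $A:\R^d\to\R^m$ is an injective linear map.

\begin{defin}
Let $P_X$ be a minimum point of $h$ on $\D_X$. The \emph{$h$-gradient}
of $\Phi$ at $X$ is the differential of $h$ at $P_X$:
$$
\nabla_h\Phi(X)=V+Au_X,\qquad u_X=A^*P_X.
$$
\end{defin}

The minimality of $P_X$ gives $(P-P_X)\cdot(V+Au_X)\ge0$ for all
$P\in\D_X$. Hence the inequality $\Phi'_X(V+Aq)\le P_X\cdot(V+Aq)$,
valid for all $q$, is an equality at $q=u_X$. It follows that
\begin{equation}\label{lagr}
\tfrac12|q|^2-\Phi'_X(V+Aq)\ge
\tfrac12|u_X|^2-\Phi'_X(V+Au_X)+\tfrac12|q-u_X|^2.
\end{equation}
So $u_X$ is the only minimum point of the left side and does not depend
on the choice of $P_X$. This is the Lagrangian form of the definition
in \cite{B04}.

\begin{theorem}\label{T3}
The Cauchy problem
$$
X^+(t)=\nabla_h\Phi(X(t)),\qquad X(0)=X_0
$$
has exactly one continuous solution on $[0,+\infty)$. For fixed $e$ and
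$h$, the point $X(t)$ is jointly continuous in $t$, $X_0$, and $\Phi$,
where the potentials carry the compact-open topology.
\end{theorem}

\begin{remark}
Unlike \cite{CY,KS,CCHW}, we treat only quadratic Hamiltonians. The
proof relies on the velocity $u_X$ being itself a supergradient.
\end{remark}

\section{Proof of Theorem~\ref{T3}}

Put $\varphi(x,t)=\Phi(X_0+tV+Ax)$ for $x\in\R^d$. Modulo the image of
$A$, a solution moves with the constant velocity $V$. So the solutions
are exactly the curves $X(t)=X_0+tV+Az(t)$, where $z$ is continuous,
$z(0)=0$, and $z^+(t)=u_{X(t)}$.

\emph{Uniqueness.} Choose $C\ge1$ with $2e(Aq)\le C|q|^2$ for all $q$.
This constant does not depend on $\Phi$ or $X_0$. By \eqref{D} with
$P=P_X$ and $Q=Aq$, every such curve $z$ follows $\varphi$. So
Lemma~\ref{two} gives uniqueness.

\emph{Existence.} Convolve $\Phi$ with a smooth probability density
supported in the ball of radius $\nu$, and let $\psi^\nu(x,t)$ be the
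value of the result at $X_0+tV+Ax$. These functions satisfy \eqref{B},
possibly with a larger constant, and converge uniformly to $\varphi$.
As in Section~\ref{S1}, their trajectories starting at $0$ converge to
a curve $z$. At $X=X_0+tV+Ax$ we have
$\varphi'_{x,t}(q,1)=\Phi'_X(V+Aq)$. So \eqref{lagr} and
Lemma~\ref{line} give $z^+(t)=u_{X(t)}$ for all $t\ge0$.

\emph{Continuity.} Let a sequence of potentials and initial points
converge to $\Phi$ and $X_0$, and let $\varphi_n$, $z_n$ correspond to
its terms. Then $\varphi_n\to\varphi$ uniformly on compact sets. Let
$\eps_n$ be the maximum of $|\varphi_n-\varphi|$ on the tube
$|x-z(t)|\le1$, $0\le t\le T$. Until $z_n$ leaves the tube,
Lemma~\ref{two} gives
$$
|z_n(t)-z(t)|^2\le2e^{2CT}\eps_n,
$$
with the constant $C$ chosen in the proof of uniqueness. For large $n$
the right side is less than $1$, so $z_n$ stays in the tube. Hence
$z_n\to z$ uniformly on $[0,T]$, which proves the joint continuity.

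\end{document}
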